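# Diffusion waves near a viscous shock: a short proof by a delayed corrector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raoofi proved that a small perturbation of a spectrally stable Lax or overcompressive viscous shock splits into a motion of the profile, outgoing Burgers diffusion waves, and a remainder that decays faster than these waves by a factor $t^{-1/4}$ in every $L^p$. We give a short proof, for both strictly parabolic and real viscosity. The pointwise cancellation analysis of the Green function is replaced by one explicit corrector, inserted in Duhamel's formula from time $\sqrt t/2$ onward. We also reduce the loss $t^\epsilon$ in Raoofi's phase estimates to logarithms.

## 1. The theorem

Let $\bar U^0(x)$ be a stationary shock profile, with end states $U_\pm$, of
$$U_t+f(U)_x=(B(U)U_x)_x,\qquad x\in\mathbb R,\quad U\in\mathbb R^n. \tag{1}$$
Assume that $A_\pm=df(U_\pm)$ have real, simple, nonzero eigenvalues. A *mode* $i$ consists of a side $\pm$ and an eigenvalue $a_i$ of $A_\pm$, with left and right eigenvectors normalized by $l_ir_i=1$. In a formula involving $i$, the sign $\pm$ is the side of $i$. The mode is *outgoing* if $\pm a_i>0$, and *incoming* otherwise. Put
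$$\beta_i=l_iB(U_\pm)r_i,\qquad \gamma_i=\tfrac12\,l_i\,d^2f(U_\pm)(r_i,r_i).$$

We work in the setting of [R]. The system is of one of two types, and in both $\beta_i>0$.

**(P) Strictly parabolic.** Here $f,B\in C^3$ and $\operatorname{Re}\operatorname{spec}B>0$. For some $\theta>0$ and all real $\xi$, $\operatorname{Re}\operatorname{spec}(-\mathrm i\xi A_\pm-\xi^2B(U_\pm))\le-\theta\xi^2$.

**(HP) Real viscosity.** Here $f,B\in C^5$ and $B=\begin{pmatrix}0&0\\ b_1&b_2\end{pmatrix}$ with $\operatorname{Re}\operatorname{spec}b_2>0$. Also $B(U_\pm)r_i\ne0$ for every mode. After a $C^5$ change of variables $U\mapsto W=(W^I,W^{II})$ and multiplication by an invertible $C^5$ matrix, (1) becomes
$$A^0(W)W_t+A^1(W)W_x=\begin{pmatrix}0\\ (b(W)W^{II}_x)_x+g(W)(W_x,W_x)\end{pmatrix}.$$
The matrices $A^0$, $A^1_{11}$ and $A^1(W_\pm)$ are symmetric, with $A^0>0$ and $b+b^T>0$. The eigenvalues of $(A^0_{11})^{-1}A^1_{11}$ are nonzero, of one sign, and of constant multiplicity.

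The profile satisfies the usual conditions of the linear stability theory:

- There are $n+\ell$ incoming modes, with $\ell\ge1$. The connection is transversal, and the nearby profiles with the same end states form a smooth family $\bar U^\delta$, $\delta\in\mathbb R^\ell$.
- The linearization about $\bar U^0$ has no $L^2$ eigenvalue in $\{\operatorname{Re}\lambda\ge0\}\setminus\{0\}$.
- The outgoing $r_i$ and the columns of $\int\partial_\delta\bar U^\delta|_{\delta=0}\,dx$ form a basis of $\mathbb R^n$.

Let $U(\cdot,0)=\bar U^0+u_0$ with $u_0$ small. By the last condition and the inverse function theorem, there are unique small $\delta_*$ and $m_i$, of size $O(\|u_0\|_1)$, such that
$$\int\big(U(x,0)-\bar U^{\delta_*}(x)\big)\,dx=\sum_{i\text{ outgoing}}m_ir_i. \tag{2}$$
The diffusion wave is $\varphi=\sum_{i\text{ outgoing}}\varphi_ir_i$, where
$$\partial_t\varphi_i+\partial_x(a_i\varphi_i+\gamma_i\varphi_i^2)=\beta_i\partial_x^2\varphi_i \tag{3}$$
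and $\varphi_i(\cdot,-1)$ is a point mass $m_i$ at the origin. Write
$$\bar U=\bar U^{\delta_*},\qquad \psi=\partial_\delta\bar U^\delta|_{\delta=\delta_*},\qquad \langle t\rangle=1+t,\qquad \sigma_p=\tfrac12\big(1-\tfrac1p\big).$$

**Theorem.** *Suppose $\|u_0\|_1+\|xu_0\|_1+\|u_0\|_\infty\le E_0$, and in case (HP) also $\|u_0\|_{H^3}\le E_0$. If $E_0$ is small, the solution is global. There is a $C^1$ function $\delta(t)$ with $\delta(0)=0$ such that $v=U-\bar U-\varphi-\psi\,\delta(t)$ satisfies*
$$\|v(t)\|_p\le CE_0\langle t\rangle^{-\sigma_p-1/4}\qquad(1\le p\le\infty), \tag{4}$$
$$|\delta(t)|\le CE_0\langle t\rangle^{-1/2}\log(2+t),\qquad |\dot\delta(t)|\le CE_0\langle t\rangle^{-1}\log^2(2+t). \tag{5}$$
*The constant $C$ does not depend on $p$.*

The two corollaries in [R] follow at once. By Taylor's formula, (4) also holds for $U-\bar U^{\delta_*+\delta(t)}-\varphi$. By the triangle inequality, $\|U-\bar U-\varphi\|_p\le\|v\|_p+C|\delta|$.

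### Previous results

This picture of the asymptotics is due to Liu [L1]. For weak Lax shocks, see Szepessy–Xin [SX], Liu [L2] and Liu–Zeng [LZ]. The theorem above is due to Raoofi [R], with $\langle t\rangle^\epsilon$ in place of the logarithms.

Howard–Raoofi [HR] and Howard–Raoofi–Zumbrun [HRZ] obtained pointwise bounds and removed $\epsilon$, for smoother data with pointwise decay. Both use Raoofi's estimate (4) as an input. The arguments of [Z, MZ2, HZ, RZ] prove stability but do not identify the diffusion waves. To my knowledge, [R] is the only earlier proof of (4) under the present hypotheses.

### What is new

The main difficulty is the forcing of the other characteristic fields by $\varphi_i^2$ and $\partial_x\varphi_i$. Estimated by its size alone, this forcing gives no $L^1$ decay. Raoofi proves a pointwise cancellation estimate for two heat kernels and then adapts it to the convected and scattered parts of the Green function. We make three simplifications.

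1. **One identity replaces the pointwise cancellation analysis** (Lemma 3). The forcing equals $(\partial_t-L)w$ for an explicit $w$, up to an error integrable in time. The decaying part of the semigroup then enters only through its $L^q\to L^p$ bounds.
2. **One inequality estimates both $\delta$ and $\dot\delta$**, namely (24). It also gives the sharper rates (5).
3. **Two energy estimates replace seven** in case (HP). Only the top derivative is estimated (§7).

We quote only profile decay, linear estimates and classical short-time theory, all of which [R] also takes from the literature. We use no lemma proved in [R], and no nonlinear stability or damping theorem.

Several ideas are borrowed. The phase is defined as in [ZH, Z, R]. The gain from characteristic derivatives and the time scale $\sqrt t$ appear in [L2, R]. Correctors for transverse forcing are classical (compare [L1, SX]), as is integrating an exact derivative in Duhamel's formula (see [JZ, §4.2], following Hoff and Zumbrun).

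## 2. Preliminaries

We write $\lesssim$ for inequality up to a constant independent of time, $p$, $E_0$ and small $\delta_*$. The letter $c$ denotes small positive constants, and $(\Theta,g)=\int\Theta(y)g(y)\,dy$.

The linearization about $\bar U$ is
$$Lg=-(Ag)_x+(\bar Bg_x)_x,\qquad \bar B=B(\bar U),\qquad Ag=df(\bar U)g-(dB(\bar U)g)\bar U_x.$$
It generates a $C_0$ semigroup $S(t)$ on $L^2$, and $L\psi=0$.

### Quoted facts

**Profiles** [MP, ZH, MZ1]. The end states are hyperbolic rest points of the profile ODE. By the stable manifold theorem, there is $\eta>0$ such that, with $\omega(x)=e^{-\eta|x|}$,
$$|\partial_x^j\partial_\delta^k(\bar U^\delta-U_\pm)|\lesssim\omega\qquad(\pm x\ge0). \tag{6}$$
Here $k\le2$, with $j+k\le4$ in case (P) and $j+k\le5$ in case (HP).

**Linear estimates** [ZH, Z, MZ1, MZ2]. Let $H_s(x)=(4\pi s)^{-1/2}e^{-x^2/4s}$, and let $I_\pm$ be the set of incoming modes on the side $\pm$. There are constant vectors $c_k\in\mathbb R^\ell$, with $\sum_{I_-}c_kl_k=\sum_{I_+}c_kl_k$, such that the kernel
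$$\Theta^0(y,t)=\sum_{k\in I_\pm}c_kl_k\int_{y-|a_k|t}^{y+|a_k|t}H_{\beta_kt}(x)\,dx\qquad(\pm y>0)$$
satisfies, for $t>0$ and $1\le q\le p\le\infty$,
$$\|S(t)g-\psi\,(\Theta^0(t),g)\|_p\lesssim t^{\sigma_q-\sigma_p}\|g\|_q+\nu e^{-ct}\|g\|_p, \tag{7}$$
$$\|S(t)g_x+\psi\,(\Theta^0_y(t),g)\|_p\lesssim t^{\sigma_q-\sigma_p-1/2}\|g\|_q+\nu e^{-ct}\|g\|_{W^{1,p}}. \tag{8}$$
Here $\Theta^0_y$ is taken on $y\neq0$, and $\nu=0$ in case (P), $\nu=1$ in case (HP). These are the standard $L^q\to L^p$ consequences of the Green function bounds. Statements of those bounds that cover overcompressive shocks and are uniform in $\delta_*$ are in [HZ, Proposition 1] and [RZ, §3].

**Short-time theory.** In case (P), put $X=L^2\cap L^\infty$. The classical Gaussian bounds for linear parabolic systems [F, Chapter 9] give
$$\|\partial_x^jS(t)g\|_X\lesssim t^{-j/2}\|g\|_X\quad(j\le2),\qquad \|S(t)g_x\|_X\lesssim t^{-1/2}\|g\|_X\qquad(0<t\le1). \tag{9}$$

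In case (HP), put $X=H^3$. We use Kawashima's local existence theorem [K, MZ2]. A perturbation that is small in $H^3$ gives a unique solution on a unit time interval, continuous in $H^3$ and bounded there by a multiple of its initial norm. Moreover $\partial_x^4W^{II}\in L^2_{t,x}$.

### Gaussians

Fix a large $M$ and put
$$G_\lambda(x,t)=\langle t\rangle^{-1/2}e^{-\frac{(x-\lambda\langle t\rangle)^2}{M\langle t\rangle}},\qquad \Gamma(x,t)=\sum_\lambda\langle t\rangle^{-1/2}e^{-\frac{(x-\lambda\langle t\rangle)^2}{2M\langle t\rangle}},$$
where $\lambda$ runs over all the nonzero numbers $a_i$ and $-a_i$. Then $\|\Gamma(t)\|_p\lesssim\langle t\rangle^{-\sigma_p}$.

By the Hopf–Cole formula, $\varphi_i=\langle t\rangle^{-1/2}\phi_i\big((x-a_i\langle t\rangle)/\langle t\rangle^{1/2}\big)$, where each derivative of $\phi_i(\xi)$ is $O(|m_i|e^{-\xi^2/8\beta_i})$. Hence, for each $j$ and $k$,
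$$|\partial_x^j(\partial_t+a_i\partial_x)^k\varphi_i|\lesssim E_0\langle t\rangle^{-j/2-k}G_{a_i}. \tag{10}$$

**Lemma 1.** *(a) Suppose that $g$ is bounded and is $O(\omega)$ on the half-line $\lambda x>0$, or that $g=G_{\lambda'}$ with $\lambda'\ne\lambda$. Then $|g|G_\lambda\lesssim e^{-ct}\Gamma$. Also $(\Gamma(t),\omega)\lesssim e^{-ct}$.*

*(b) For $j=0,1$,*
$$\int_0^t\langle t-s\rangle^{-j/2}\langle s\rangle^{-1/2}\,(\Gamma(t-s),\Gamma(s))\,ds\lesssim\langle t\rangle^{-(1+j)/2}.$$

*Proof.* (a) Where $|x-\lambda\langle t\rangle|\le c\langle t\rangle$, the factor $g$ is exponentially small in $t$. Elsewhere, half of the exponent of $G_\lambda$ supplies the factor $e^{-ct}$. The same splitting bounds $(\Gamma,\omega)$.

(b) Put $T=t+2=\langle t-s\rangle+\langle s\rangle$. By the convolution formula for Gaussians, $(\Gamma(t-s),\Gamma(s))$ is a sum of constant multiples of
$$T^{-1/2}\exp\big(-(\lambda\langle t-s\rangle-\lambda'\langle s\rangle)^2/2MT\big).$$
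Such a term is $O(e^{-cT})$ unless $\lambda\lambda'>0$ and both $\langle t-s\rangle$ and $\langle s\rangle$ are comparable to $T$. In that case the weight is $O(T^{-(1+j)/2})$, and the integral of the term in $s$ is $O(1/|\lambda+\lambda'|)$. ∎

### A smooth phase kernel

Let $\chi(t)$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Put
$$\Theta=\chi(t)\Big(\sum_{I_-}c_kl_k\Phi_k-\sum_{I_+}c_kl_k\Phi_k\Big),\qquad \Phi_k(y,t)=\int_{-\infty}^{y+a_kt}H_{\beta_kt}(x)\,dx.$$
Since $\sum_{I_-}c_kl_k=\sum_{I_+}c_kl_k$, the bracket differs from $\Theta^0$ only by Gaussian tails beyond $|y|+|a_k|t$. Thus
$$|\partial_y^j(\Theta-\Theta^0)|\lesssim t^{-j/2}e^{-c(|y|+t)}\qquad(j=0,1,\ y\ne0).$$
So (7) and (8) remain true with $\Theta$ in place of $\Theta^0$. They are then bounds for $\tilde S(t)g$ and $\tilde S(t)g_x$, where
$$\tilde S(t)g:=S(t)g-\psi\,(\Theta(t),g),\qquad \tilde S(0)=I.$$

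Let $\Xi=\Theta_t-\Theta_yA-(\Theta_y\bar B)_y$ be the error of $\Theta$ in the adjoint equation. Then
$$|\Theta_y|\lesssim\Gamma,\qquad |\Theta_{yt}|+|\Xi|\lesssim\langle t\rangle^{-1/2}\Gamma. \tag{11}$$
To see this, note that $\partial_t\Phi_k=a_k\partial_y\Phi_k+\beta_k\partial_y^2\Phi_k$, and that $|\partial_y^{1+j}\Phi_k|\lesssim\langle t\rangle^{-j/2}G_{-a_k}$ for $t\ge1$. This bounds $\Theta_y$ and $\Theta_{yt}$. Up to sign, mode $k$ contributes to $\Xi$ the term
$$\chi\,c_kl_k\big[(a_k-A-\bar B_y)\,\partial_y\Phi_k+(\beta_k-\bar B)\,\partial_y^2\Phi_k\big].$$
The factor $l_k(a_k-A-\bar B_y)$ is $O(\omega)$ on the side of $k$. Since $G_{-a_k}$ travels toward that side, Lemma 1(a) applies. Finally, the term of $\Xi$ containing $\chi'$ is supported in $1\le t\le2$ and has Gaussian decay in $y$.

## 3. The decomposition

The perturbation $u=U-\bar U$ solves $u_t-Lu=N(u)_x$, where
$$\begin{aligned}N(u)={}&-\big[f(\bar U+u)-f(\bar U)-df(\bar U)u\big]+\big[B(\bar U+u)-\bar B\big]u_x\\&+\big[B(\bar U+u)-\bar B-dB(\bar U)u\big]\bar U_x.\end{aligned}$$

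If $\|u(t_0)\|_X$ is small, the solution continues to $[t_0,t_0+1]$, and there
$$\|u(t)\|_X+(t-t_0)^{1/2}\|u_x(t)\|_2\lesssim\|u(t_0)\|_X. \tag{12}$$
This was quoted in case (HP), and is proved in §6 in case (P). It gives
$$(t-t_0)^{1/2}\|N(u)\|_1+\nu\|N(u)\|_{W^{1,1}}\lesssim\|u(t_0)\|_X^2.$$
By Duhamel's formula, $\|u(t)\|_1\lesssim E_0$ for $t\le1$, and $u$ is continuous in $L^1$ for $t>0$. By interpolation with (12), it is also continuous in $L^\infty$ for $t>0$.

**The fluxes.** By (3), $L\varphi-\varphi_t=Q_x$, where
$$Q=\sum_i\big[(a_i-A)\varphi_i+\gamma_i\varphi_i^2+(\bar B-\beta_i)\partial_x\varphi_i\big]r_i.$$
Here and below, sums over $i$ run over the outgoing modes. Split $N(u)+Q=h+F$, where $h=\sum_ih_i$ and
$$h_i=\big[\gamma_ir_i-\tfrac12d^2f(U_\pm)(r_i,r_i)\big]\varphi_i^2+(B(U_\pm)-\beta_i)r_i\,\partial_x\varphi_i. \tag{13}$$
By (10) and Lemma 1(a),
$$|Q|+|Q_x|+|h|+|h_x|\lesssim E_0\langle t\rangle^{-1/2}\Gamma. \tag{14}$$

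By Lemma 1(a), we may drop products of different waves and freeze the coefficients of $\varphi_i$ at $U_\pm$, with an error $O(E_0e^{-ct}\Gamma)$. Also $|\varphi|^3+|\varphi||\varphi_x|\lesssim E_0\langle t\rangle^{-1}\Gamma$. Hence $Q-h$ and $-N(\varphi)$ both equal
$$\tfrac12\sum_id^2f(U_\pm)(r_i,r_i)\varphi_i^2+O(E_0\langle t\rangle^{-1}\Gamma).$$
Therefore
$$F=N(u)-N(\varphi)+O(E_0\langle t\rangle^{-1}\Gamma). \tag{15}$$

**The phase.** By (2), the function $v_0=u(0)-\varphi(0)$ has zero mass. Let
$$V_0(x)=\int_{-\infty}^xv_0=-\int_x^\infty v_0.$$
Fubini's theorem gives $\|V_0\|_1\le\|xv_0\|_1$. Hence $\|V_0\|_{W^{1,p}}\lesssim E_0$ for all $p$. Define
$$\delta(t)=-(\Theta_y(t),V_0)-\int_0^t\big(\Theta_y(t-s),(h+F)(s)\big)\,ds. \tag{16}$$
The right side does not involve $\delta$. It is $C^1$ in $t$ and vanishes for $t\le1$.

Since $(\partial_t-L)(u-\varphi)=(h+F)_x$, Duhamel's formula shows that $v=u-\varphi-\psi\delta$ satisfies
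$$v(t)=\tilde S(t)\partial_xV_0+\int_0^t\tilde S(t-s)h_x(s)\,ds+\int_0^t\tilde S(t-s)F_x(s)\,ds. \tag{17}$$

With $z=v+\psi\delta$, we have $|N(u)-N(\varphi)|\lesssim(|\varphi|+|\varphi_x|+|z|)(|z|+|z_x|)$. So, while $u$ and $\delta$ are small, (15) and Lemma 1(a) give
$$|F|\lesssim E_0\langle t\rangle^{-1}\Gamma+\big(E_0\Gamma+|v|+|\delta|\omega\big)\big(|v|+|v_x|\big)+|\delta|^2\omega. \tag{18}$$

**The bootstrap quantity.** For $T\ge1$, set
$$\zeta=\zeta(T)=E_0+\sup_{0\le t\le T}\Big(\langle t\rangle^{1/4}\|v\|_1+\langle t\rangle^{3/4}\|v\|_\infty+\langle t\rangle^{7/16}|\delta|+\langle t\rangle^{1/2}|\dot\delta|\Big).$$
This is continuous in $T$, and $\zeta(1)\lesssim E_0$. By interpolation, $\|v(t)\|_p\le\zeta\langle t\rangle^{-\sigma_p-1/4}$ for all $p$.

**Proposition 2.** *If $\zeta(T)$ is small, then for $0<t\le T$,*
$$\|v(t)\|_{H^1}\lesssim\zeta\,t^{-1/2}\ \text{ in case (P)},\qquad \|v(t)\|_{H^3}\lesssim\zeta\langle t\rangle^{-1/2}\ \text{ in case (HP)}.$$

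We prove this in §§6–7.

## 4. The corrector

**Lemma 3.** *For $t\ge1$ and $1\le p\le\infty$,*
$$\Big\|\int_0^t\tilde S(t-s)h_x(s)\,ds\Big\|_p\lesssim E_0\,t^{-\sigma_p-1/4}.$$

*Proof.* By the definition of $\beta_i$ and $\gamma_i$, the covector $l_i$ annihilates both constant vectors in (13). Since $a_i$ is simple, these vectors lie in the range of $A_\pm-a_i$. Thus
$$h_i=(A_\pm-a_i)w_i,\qquad w_i=p_i\varphi_i^2+q_i\,\partial_x\varphi_i,$$
for some constant vectors $p_i,q_i$. With $w=\sum_iw_i$, direct substitution gives
$$h_x=(\partial_t-L)w-\rho,\qquad \rho=\sum_i\Big[(\partial_t+a_i\partial_x)w_i+\big((A-A_\pm)w_i\big)_x-(\bar B\,\partial_xw_i)_x\Big].$$
By (10) and Lemma 1(a),
$$|w|\lesssim E_0\langle t\rangle^{-1/2}\Gamma,\qquad |\rho|\lesssim E_0\langle t\rangle^{-3/2}\Gamma. \tag{19}$$

Put $\tau=\sqrt t/2\le t/2$. On $[0,\tau]$ we do not use the corrector. By (8) with $q=1$ and (14), this interval contributes at most a multiple of
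$$E_0\,t^{-\sigma_p-1/2}\int_0^\tau\langle s\rangle^{-1/2}ds\lesssim E_0\,t^{-\sigma_p-1/4}.$$

On $[\tau,t]$ we use the identity
$$\frac d{ds}\big[\tilde S(t-s)w(s)\big]=\tilde S(t-s)(\partial_s-L)w+\psi\,(\Xi(t-s),w(s)).$$
It follows from $\frac d{ds}[S(t-s)w]=S(t-s)(\partial_s-L)w$ and $(\Theta,Lw)=(\Theta_t-\Xi,w)$. Integrating it gives
$$\begin{aligned}\int_\tau^t\tilde S(t-s)h_x\,ds={}&w(t)-\tilde S(t-\tau)w(\tau)-\int_\tau^t\tilde S(t-s)\rho(s)\,ds\\&-\psi\int_\tau^t(\Xi(t-s),w(s))\,ds.\end{aligned} \tag{20}$$

If $|g|\le\Gamma(\cdot,s)$ and $0\le s\le t$, then $\|\tilde S(t-s)g\|_p\lesssim t^{-\sigma_p}$. This is (7), with $q=1$ for $s\le t/2$ and $q=p$ otherwise. By (19), the first three terms on the right of (20) are therefore bounded in $L^p$ by a multiple of
$$E_0\,t^{-\sigma_p}\Big(t^{-1/2}+\tau^{-1/2}+\int_\tau^\infty s^{-3/2}ds\Big)\lesssim E_0\,t^{-\sigma_p-1/4}.$$
The last term is $O(E_0t^{-1})$, by (11), (19) and Lemma 1(b) with $j=1$. ∎

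## 5. Proof of the theorem

Assume that $\zeta=\zeta(T)$ is small, and put $\Lambda=E_0+\zeta^2$. We show that $\zeta\lesssim\Lambda$. Since $\zeta(1)\lesssim E_0$, it suffices to estimate $v$, $\delta$ and $\dot\delta$ at times $1\le t\le T$.

**Step 1: the remainder $F$.** For $1\le q\le4/3$ and $0<s\le T$,
$$\|F(s)\|_q\lesssim\Lambda\,s^{-\sigma_q-3/4}. \tag{21}$$
The first term of (18) clearly obeys this bound. Let $1/r=1/q-1/2$, so that $\sigma_r=\sigma_q+1/4$. By Hölder's inequality and Proposition 2,
$$\big\|(E_0\Gamma+|v|)(|v|+|v_x|)\big\|_q\lesssim\big\|E_0\Gamma+|v|\big\|_r\,\|v\|_{H^1}\lesssim\zeta^2\langle s\rangle^{-\sigma_q-1/4}s^{-1/2}.$$
The terms of (18) containing $\delta$ are $O(\zeta^2\langle s\rangle^{-3/8}s^{-1/2})$ in $L^q$. Since $\sigma_q+1/4\le3/8$, this proves (21).

In case (HP), Proposition 2 also gives $\|u\|_{H^2}\lesssim\zeta\langle s\rangle^{-1/4}$ and $\|u\|_{W^{2,\infty}}\lesssim\zeta\langle s\rangle^{-7/16}$. Now $F=N(u)+Q-h$ and $\|N(u)\|_{W^{1,p}}\lesssim\|u\|_{W^{2,2p}}^2$. With (14), this yields
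$$\nu\|F(s)\|_{W^{1,p}}\lesssim\Lambda\langle s\rangle^{-\sigma_p-1/4}\qquad(p=1,\infty). \tag{22}$$

**Step 2: the estimate of $v$.** Let $p\in\{1,\infty\}$ and $q=\min(p,4/3)$. In $L^p$, the first term of (17) is $O(E_0t^{-\sigma_p-1/2})$ by (8), and Lemma 3 bounds the second. By (8), (21) and (22), the third is at most a multiple of $\Lambda$ times
$$\int_0^{t/2}(t-s)^{-\sigma_p-\frac12}s^{-\frac34}ds+\int_{t/2}^t(t-s)^{\sigma_q-\sigma_p-\frac12}s^{-\sigma_q-\frac34}ds+\int_0^te^{-c(t-s)}\langle s\rangle^{-\sigma_p-\frac14}ds.$$
Since $\sigma_q-\sigma_p-\frac12\ge-\frac78$, each integral is $O(t^{-\sigma_p-1/4})$. Hence
$$\|v(t)\|_p\lesssim\Lambda\,t^{-\sigma_p-1/4}. \tag{23}$$

**Step 3: the phase.** For $s\le1$, (14) and (21) give $\|h+F\|_1\lesssim\Lambda s^{-3/4}$. For $s\ge1$, use $h+F=N(u)+Q$ and $|N(u)|\lesssim|u|^2+|u_x|^2$ to get
$$|h+F|\lesssim E_0\langle s\rangle^{-1/2}\Gamma+\big(|v|^2+|v_x|^2\big)+|\delta|^2\omega.$$
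Insert this in (16) and in its time derivative, which has no boundary term because $\Theta(\cdot,0)=0$. By (11), $|\partial_t^j\Theta_y|\lesssim\langle t\rangle^{-j/2}\Gamma\lesssim\langle t\rangle^{-(1+j)/2}$ for $j=0,1$. The contributions to $\partial_t^j\delta$ are as follows.

- The datum $V_0$ and the interval $s\le1$ contribute $O(\Lambda\langle t\rangle^{-(1+j)/2})$. So does the term $E_0\langle s\rangle^{-1/2}\Gamma$, by Lemma 1(b).
- The term $|v|^2+|v_x|^2$ has $L^1$ norm $O(\zeta^2\langle s\rangle^{-1})$ by Proposition 2. It contributes at most a multiple of $\zeta^2\int_0^t\langle t-s\rangle^{-(1+j)/2}\langle s\rangle^{-1}ds$.
- For the term $|\delta|^2\omega$, use $(\Gamma(t-s),\omega)\lesssim e^{-c(t-s)}$.

Altogether, for $j=0,1$,
$$|\partial_t^j\delta(t)|\lesssim\Lambda\langle t\rangle^{-(1+j)/2}\log(2+t)+\int_0^te^{-c(t-s)}|\delta(s)|^2ds. \tag{24}$$

**Step 4: conclusion.** The integral in (24) is $O(\zeta^2\langle t\rangle^{-7/8})$. So (23) and (24) give $\zeta\le C_0(E_0+\zeta^2)$ whenever $\zeta(T)$ is small. We may also assume $\zeta(1)\le C_0E_0$.

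While $\zeta$ is small, $\|u\|_X\lesssim\zeta$ (by Proposition 2 in case (HP)), so the solution continues by (12). If $E_0$ is small, continuity of $\zeta$ now shows that the solution is global and that $\zeta\le2C_0E_0$. This is (4).

Taking $j=0$ in (24) gives the first bound in (5). Inserting that bound in (24) with $j=1$ gives the second. ∎

## 6. Proof of (12) and Proposition 2 in case (P)

The data have no regularity, so we use a contraction in scale-invariant norms, in the spirit of [KL]. Write $\|\cdot\|=\|\cdot\|_X$ and
$$[g]=\sup_{0<|a|\le1}|a|^{-1/2}\|g(\cdot+a)-g\|,$$
so that $[g]\lesssim\|g\|^{1/2}\|g_x\|^{1/2}$. For functions on $0<t\le1$, put
$$\|g\|_{\mathcal Y}=\sup_t\big(t^{1/2}\|g\|+t^{3/4}[g]\big),\qquad \|z\|_{\mathcal Z}=\sup_t\|z\|+\|z_x\|_{\mathcal Y}.$$

**A linear estimate.** The Duhamel solution of $z_t-Lz=g_x+k$ satisfies
$$\|z\|_{\mathcal Z}\lesssim\|z(0)\|+\|g\|_{\mathcal Y}+\sup_t\|k\|. \tag{25}$$
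The contributions of $z(0)$ and $k$, and that of $g$ to $\sup_t\|z\|$, follow directly from (9).

For the rest, (9) and the semigroup property bound $\|\partial_x^jS(t)g_x\|$ by a multiple of either $t^{-(j+1)/2}\|g\|$ or $t^{-j/2}\|g_x\|$. Apply the second bound to a mollification of $g$ at scale $\sqrt t$, and the first to the difference. This gives
$$\|\partial_x^jS(t)g_x\|\lesssim t^{-j/2-1/4}[g]\qquad(j=1,2).$$
So if $\|g\|_{\mathcal Y}\le1$, the contribution of $g$ to $\|z_x\|$ is at most a multiple of $\int_0^t(t-s)^{-3/4}s^{-3/4}ds\lesssim t^{-1/2}$. Its contribution to $\|z_x(\cdot+a)-z_x\|$ is at most a multiple of
$$\int_0^t\min\big\{(t-s)^{-3/4},\,|a|(t-s)^{-5/4}\big\}\,s^{-3/4}ds\lesssim|a|^{1/2}t^{-3/4}.$$
For the last inequality, bound the minimum by $|a|^{1/2}(t-s)^{-1}$ on $[0,t/2]$. On $[t/2,t]$, its integral is $O(|a|^{1/2})$. This proves (25).

**Local existence.** Since $f,B\in C^3$, the derivative $dN(u)z$ is a sum of products of the forms $uz$, $uz_x$ and $u_xz$. Their coefficients are bounded and Lipschitz in $(x,u)$. Also $[u(t)]\lesssim t^{-1/4}\|u\|_{\mathcal Z}$. The product rule for increments therefore gives, for $u$ small in $\mathcal Z$,
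$$\|dN(u)z\|_{\mathcal Y}\lesssim\|u\|_{\mathcal Z}\|z\|_{\mathcal Z}.$$
By (25), the Duhamel map is a contraction on a small ball of $\mathcal Z$ when $\|u(0)\|$ is small. Its fixed point satisfies
$$\|u\|_{\mathcal Z}\lesssim\|u(0)\|,\qquad \|N(u)\|_{\mathcal Y}\lesssim\|u(0)\|^2. \tag{26}$$
The contraction also works on shorter intervals, and restarting the clock later does not increase the norms. By uniqueness, the solution can be restarted at any time when it is small in $X$. This proves (12).

**Decay of $v_x$.** For $t\le1$ we have $v=u-\varphi$, and (12) suffices. For $t\ge1$, apply (25) on $[t-1,t]$ to
$$v_t-Lv=N(u)_x+(Q_x-\psi\dot\delta).$$
With (26), (14) and $\|u(t-1)\|\lesssim\zeta t^{-1/4}$, this gives
$$\|v_x(t)\|\lesssim\|v(t-1)\|+\|u(t-1)\|^2+\sup_{[t-1,t]}\big(\|Q_x\|+|\dot\delta|\big)\lesssim\zeta\,t^{-1/2}.\qquad∎$$

## 7. Proof of Proposition 2 in case (HP)

We use Goodman's weight [G] and Kawashima's compensating matrix [K], as in [MZ2, R], but only on the third derivative. In this section $\|\cdot\|$ is the $L^2$ norm.

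**The approximate solution.** Let
$$U^a=\bar U^{\delta_*+\delta(t)}+\varphi,\qquad R=U^a_t+f(U^a)_x-(B(U^a)U^a_x)_x.$$
The expression $f(U)_x-(B(U)U_x)_x$ and its first three derivatives are polynomials in $\partial_xU,\dots,\partial_x^5U$. They have $C^1$ coefficients and no constant term, and they vanish on a profile. By the mean value theorem, at $U^a$ they are $O\big(\omega|\varphi|+\sum_{j=1}^5|\partial_x^j\varphi|\big)$. Hence $\|R\|_{H^3}\lesssim|\dot\delta|+E_0\langle t\rangle^{-3/4}$.

Put $W=W(U)$, $W^a=W(U^a)$ and $Y=W-W^a$. While they are small, $Y$ and $U-U^a$ have comparable norms in $L^2$ and in $H^3$. By (6), $\|U-U^a-v\|_{H^3}\lesssim|\delta|^2$. Thus
$$\|Y(0)\|_{H^3}\lesssim E_0,\qquad \|Y\|+\|R\|_{H^3}\lesssim\zeta\langle t\rangle^{-1/2}, \tag{27}$$
and it suffices to prove $\|Y\|_{H^3}\lesssim\zeta\langle t\rangle^{-1/2}$.

We may assume $\|Y\|_{H^3}\le\varepsilon$, where $\varepsilon$ is a small constant fixed below. For $\zeta\ll\varepsilon$ the conclusion improves this assumption, so continuity removes it.

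**The differentiated equations.** Write the system as
$$W_t+DW_x=P\begin{pmatrix}0\\ \mathcal D(W)\end{pmatrix},\qquad \mathcal D(W)=b\,W^{II}_{xx}+g_1(W)(W_x,W_x).$$
Here $P=(A^0)^{-1}$, $D=PA^1$ and $b$ are $C^4$, and $g_1$ is $C^3$. Coefficients without an argument are evaluated at $W$. Subtracting the equation for $W^a$ gives
$$Y_t+DY_x=P\begin{pmatrix}0\\ J\end{pmatrix}+k, \tag{28}$$
where $J=\mathcal D(W)-\mathcal D(W^a)$ and
$$k=(D(W^a)-D)W^a_x+(P-P(W^a))\begin{pmatrix}0\\ \mathcal D(W^a)\end{pmatrix}-dW(U^a)R.$$

Put
$$Z=\partial_x^3Y,\qquad \mu=\omega+\varepsilon,\qquad \varrho=\sum_{j\le2}|\partial_x^jY|+\sum_{j\le3}|\partial_x^jR|,\qquad \mathcal R=\mu|Z|+\varrho.$$
We have $|\partial_x^jY|\lesssim\varepsilon$ for $j\le2$, and $|\partial_x^jW^a|\lesssim\mu$ for $1\le j\le5$. Hence $W_x$, $W_{xx}$ and $W_t$ are $O(\mu)$, and $W_{xxx}=Z+O(\mu)$. Also $W-W_\pm=O(\mu)$ for $\pm x\ge0$.

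Leibniz's rule now gives $\partial_x^jk=O(\mathcal R)$ for $j\le3$, and
$$J=O\Big(\sum_{j\le2}|\partial_x^jY|\Big),\qquad J_x=bZ^{II}+O(\mathcal R),\qquad J_{xx}=bZ^{II}_x+O(\mathcal R).$$
In each remainder, a factor $Z$ always comes with a factor $O(\mu)$.

Let $\Sigma$ be the symmetric matrix that has the same first block column as $A^1$, and whose lower right block is the symmetric part of $A^1_{22}$. Since $A^1(W_\pm)$ is symmetric, $(A^1-\Sigma)Z_x=O(\mu|Z^{II}_x|)$. Differentiating (28) twice and three times, we obtain
$$Y_{xxt}+DZ=O(|Z^{II}_x|+\mathcal R), \tag{29}$$
$$A^0Z_t+\Sigma Z_x=\partial_x\begin{pmatrix}0\\ bZ^{II}_x+O(\mathcal R)\end{pmatrix}+O(\mu|Z^{II}_x|+\mathcal R). \tag{30}$$

The integrations by parts below are justified by Friedrichs mollifiers, since the principal coefficients are Lipschitz. Put
$$\mathcal A=\|Z^{II}_x\|^2+\int\omega|Z|^2,\qquad \mathcal B=\varepsilon\|Z\|^2+\|Z^{II}\|^2+\|Z\|\|\varrho\|+\|\varrho\|^2.$$

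**The weighted estimate.** The matrix $A^1_{11}$ is definite. Choose $\varsigma\in\{1,-1\}$ with $\varsigma A^1_{11}<0$, and let $\alpha=\exp(\varsigma\kappa\int_0^x\omega)$ with $\kappa>0$. This weight is bounded above and away from zero, and
$$\alpha'\,Z\cdot\Sigma Z\le\kappa\omega\alpha\big(-c|Z|^2+C|Z^{II}|^2\big).$$
Multiply (30) by $\alpha Z$ and integrate by parts. Use $b+b^T>0$, the bound $|A^0_t|+|\Sigma_x|\lesssim\mu$, and Young's inequality. This gives
$$\frac12\frac d{dt}\int\alpha Z\cdot A^0Z\le\int\alpha\Big(-c|Z^{II}_x|^2+(C-c\kappa)\,\omega|Z|^2\Big)+C_\kappa\mathcal B,$$
with $c$ and $C$ independent of $\kappa$ and $\varepsilon$. Fix $\kappa$ large. Then
$$\frac d{dt}\int\alpha Z\cdot A^0Z\le-c\mathcal A+C\mathcal B. \tag{31}$$

**The compensating estimate.** The matrix $D(W_\pm)$ has the eigenvalues $a_j$ of $A_\pm$, with eigenvectors $\hat r_j=dW(U_\pm)r_j$. Since $B(U_\pm)r_j\neq0$, we have $\hat r_j^{II}\ne0$. Define a skew-symmetric matrix $K_\pm$ by
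$$\hat r_j\cdot K_\pm\hat r_m=\frac{2\,\hat r_j^{II}\cdot\hat r_m^{II}}{a_j-a_m}\qquad(j\ne m).$$
For $Z=\sum_j\xi_j\hat r_j$, the cross terms cancel in
$$Z\cdot K_\pm D(W_\pm)Z+|Z^{II}|^2=\sum_j\xi_j^2|\hat r_j^{II}|^2\ge c|Z|^2.$$
Let $K(x)$ be smooth, skew-symmetric, and equal to $K_\pm$ for $\pm x\ge1$. Then $Z\cdot KDZ\ge(c-C\mu)|Z|^2-|Z^{II}|^2$ everywhere. By (29),
$$\frac d{dt}\int Z\cdot KY_{xx}=2\int Z\cdot KY_{xxt}-\int Y_{xxt}\cdot K'Y_{xx}\le-c\|Z\|^2+C(\mathcal A+\mathcal B). \tag{32}$$

**Conclusion.** Put $\mathcal E=\int\alpha Z\cdot A^0Z+\theta\int Z\cdot KY_{xx}$, with $\theta>0$ small and fixed. By (31) and (32),
$$\mathcal E'\le-c\big(\|Z\|^2+\|Z^{II}_x\|^2\big)+C\mathcal B.$$
We have $\|Z^{II}\|^2\le\|Z^{II}_x\|\|Y_{xx}\|$, and $\|Y\|_{H^2}\le\lambda\|Z\|+C_\lambda\|Y\|$ for every $\lambda>0$. Hence, for every $\lambda>0$,
$$\mathcal B\le(\varepsilon+\lambda)\big(\|Z\|^2+\|Z^{II}_x\|^2\big)+C_\lambda\big(\|Y\|^2+\|R\|_{H^3}^2\big).$$
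The same interpolation shows that $\mathcal E+C\|Y\|^2$ is comparable to $\|Y\|_{H^3}^2$ for large $C$. Fix $\varepsilon$ and $\lambda$ small. Then (27) gives
$$\mathcal E'+c\,\mathcal E\le C\zeta^2\langle t\rangle^{-1}.$$
Gronwall's inequality and (27) yield $\|Y(t)\|_{H^3}\lesssim\zeta\langle t\rangle^{-1/2}$. This completes the proof of Proposition 2, and hence of the theorem. ∎

## References

[F] A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.

[G] J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, *Arch. Rational Mech. Anal.* 95 (1986).

[HR] P. Howard and M. Raoofi, Pointwise asymptotic behavior of perturbed viscous shock profiles, *Adv. Differential Equations* 11 (2006); arXiv:math/0503638.

[HRZ] P. Howard, M. Raoofi and K. Zumbrun, Sharp pointwise bounds for perturbed viscous shock waves, *J. Hyperbolic Differ. Equ.* 3 (2006); arXiv:math/0508626.

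[HZ] P. Howard and K. Zumbrun, Stability of undercompressive shock profiles, *J. Differential Equations* 225 (2006); arXiv:math/0408150.

[JZ] M. Johnson and K. Zumbrun, Nonlinear stability of periodic traveling wave solutions of systems of viscous conservation laws in the generic case, arXiv:1001.0404.

[K] S. Kawashima, *Systems of a hyperbolic–parabolic composite type, with applications to the equations of magnetohydrodynamics*, thesis, Kyoto University, 1983.

[KL] H. Koch and T. Lamm, Geometric flows with rough initial data, *Asian J. Math.* 16 (2012).

[L1] T.-P. Liu, Nonlinear stability of shock waves for viscous conservation laws, *Mem. Amer. Math. Soc.* 56 (1985), no. 328.

[L2] T.-P. Liu, Pointwise convergence to shock waves for viscous conservation laws, *Comm. Pure Appl. Math.* 50 (1997).

[LZ] T.-P. Liu and Y. Zeng, Shock waves in conservation laws with physical viscosity, *Mem. Amer. Math. Soc.* 234 (2015).

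[MP] A. Majda and R. Pego, Stable viscosity matrices for systems of conservation laws, *J. Differential Equations* 56 (1985).

[MZ1] C. Mascia and K. Zumbrun, Pointwise Green function bounds for shock profiles of systems with real viscosity, *Arch. Ration. Mech. Anal.* 169 (2003).

[MZ2] C. Mascia and K. Zumbrun, Stability of large-amplitude viscous shock profiles of hyperbolic–parabolic systems, *Arch. Ration. Mech. Anal.* 172 (2004).

[R] M. Raoofi, $L^p$ asymptotic behavior of perturbed viscous shock profiles, *J. Hyperbolic Differ. Equ.* 2 (2005); arXiv:math/0408227.

[RZ] M. Raoofi and K. Zumbrun, Stability of undercompressive viscous shock profiles of hyperbolic–parabolic systems, *J. Differential Equations* 246 (2009); arXiv:math/0702429.

[SX] A. Szepessy and Z. Xin, Nonlinear stability of viscous shock waves, *Arch. Rational Mech. Anal.* 122 (1993).

[Z] K. Zumbrun, Refined wave-tracking and nonlinear stability of viscous Lax shocks, *Methods Appl. Anal.* 7 (2000).

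[ZH] K. Zumbrun and P. Howard, Pointwise semigroup methods and stability of viscous shock waves, *Indiana Univ. Math. J.* 47 (1998).
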